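\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\HDir}{\mathscr H}
\newcommand{\Bohr}{\mathcal B}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[The local embedding by a square-root dilation]
{The Local Embedding for Hardy Spaces of Dirichlet Series
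by a Square-Root Dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hardy spaces of Dirichlet series, local embedding,
Hardy--Stein identity, subharmonic functions}
\subjclass[2020]{Primary 30B50; Secondary 30H10, 32A35}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the local embedding theorem for
Hardy spaces of Dirichlet series. For $2\le p<\infty$, every Dirichlet
polynomial $P$ satisfies
\[
 \sup_{\theta\in\R}\int_\theta^{\theta+1}
 \bigl|P(\tfrac12+\ii t)\bigr|^p\dd t\le C\norm P_{\HDir^p}^p
\]
with an absolute constant $C$. The theorem is due to Chen, Fang, Guo, Hou,
Shao and Zhou, with a constant depending on $p$. Andersson and Brevig found
a much shorter proof and an absolute constant.

We keep the outline of the latter proof and remove its central part, which
rests on a von Mangoldt chain rule and on Poisson integrals for GCD sums.
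At distance $\eps$ from the critical line, we dilate the variable of the
prime $r$ by $\exp(-\sqrt{\eps\log r})$. The ordinary chain rule and the
monotonicity of circular means then suffice.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{The Bohr lift and the local embedding problem}

A Dirichlet polynomial becomes an ordinary polynomial once each prime $r$
is given its own variable $z_r$. The Bohr lift of $P(s)=\sum_n a_nn^{-s}$ is
\[
 \Bohr P(z)=\sum_n a_n\prod_r z_r^{\nu_r(n)},
 \qquad\text{where } n=\prod_r r^{\nu_r(n)}.
\]
Thus $P(s)=\Bohr P((r^{-s})_r)$. With $m$ denoting normalized Haar measure,
one sets
\[
 \norm P_{\HDir^p}^p=\int_{\T^\infty}|\Bohr P|^p\dd m,
 \qquad 0<p<\infty.
\]
For $\Ree s>1/2$, an estimate of Cole and Gamelin \cite{CG} gives
$|P(s)|^p\le\zeta(2\Ree s)\norm P_{\HDir^p}^p$. The zeta factor blows up at
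the critical line $\Ree s=1/2$. The local embedding problem is to decide
for which $p$ an integrated bound survives there:
\begin{equation}\label{eq:LEP}
 \sup_{\theta\in\R}\int_\theta^{\theta+1}
 \bigl|P(\tfrac12+\ii t)\bigr|^p\dd t\le C_p\norm P_{\HDir^p}^p
 \qquad\text{for all }P.
\end{equation}

Hedenmalm, Lindqvist and Seip \cite[Theorem~4.11]{HLS} proved
\eqref{eq:LEP} for $p=2$, and taking powers of $P$ gives all even $p$. The
general question goes back to Bayart \cite{Bayart} and was posed by Saksman
and Seip \cite[Question~2]{SS}. Harper \cite{Harper} showed that
\eqref{eq:LEP} is false for $0<p<2$.

Chen, Fang, Guo, Hou, Shao and Zhou \cite[Theorem~1.1]{CFGHSZ} proved
\eqref{eq:LEP} for all $p>2$. They argue by duality, using Gaussian
comparison, a critical branching random walk and harmonic analysis on cyclic
groups. Andersson and Brevig \cite{AB} then gave a function-theoretic proof
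of a few pages, with $C_p=37\pi$. Theirs is the simplest earlier proof that
we know, and the closest to ours.

\subsection{Main theorem and its consequences}

We prove the theorem of \cite{CFGHSZ} in the uniform form obtained in
\cite{AB}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that
\[
 \sup_{\theta\in\R}\int_\theta^{\theta+1}
 \bigl|P(\tfrac12+\ii t)\bigr|^p\dd t\le C\norm P_{\HDir^p}^p
\]
whenever $2\le p<\infty$ and $P$ is a Dirichlet polynomial.
\end{theorem}

With Harper's theorem, this recovers the exact range found in \cite{CFGHSZ}.

\begin{corollary}
The exponents $0<p<\infty$ for which \eqref{eq:LEP} holds are those with
$p\ge2$.
\end{corollary}

For the consequences concerning Carleson measures and composition operators,
see \cite[Theorem~4]{OS} and \cite[Theorem~3]{BB}. None of the results
quoted so far is assumed in the proof of Theorem~\ref{thm:main}.

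\subsection{Proof structure and the main idea}

Let $F=\Bohr P$ and $\partial_r=\partial/\partial z_r$. For $\eps>0$, define
the \emph{square-root dilation} of $F$ and its \emph{energy} by
\begin{equation}\label{eq:dilation}
\begin{aligned}
 F_\eps(z)&=F\bigl((\e^{-\sqrt{\eps\log r}}z_r)_r\bigr),\\
 \En(\eps)&=p^2\sum_r\log r\int_{\T^\infty}
 |F_\eps|^{p-2}|\partial_rF_\eps|^2\dd m.
\end{aligned}
\end{equation}

\medskip
\noindent\emph{(1) From the critical line to the half-plane.}
Green's formula reduces the theorem to a bound for the area integral of
$\eps\,\Delta|P|^p$ against a Gaussian, where $\eps=\Ree s-1/2$.

\medskip
\noindent\emph{(2) From a vertical line to the torus.}
We expand $P'$ by the chain rule, apply a pointwise estimate, and integrate
in $t$. This shows that the line $\Ree s=1/2+\eps$ contributes
$O(\En(\eps))$.

\medskip
\noindent\emph{(3) Integration in $\eps$.}
Circular means of subharmonic functions increase with the radius. From this
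we obtain $\int_0^\infty\En(\eps)\dd\eps\le8\norm P_{\HDir^p}^p$.

\medskip
The reason for the square root is visible when $p=2$ and $P(s)=n^{-s}$, with
$n=\prod_r r^{\nu_r}>1$. The usual radii $r^{-\eps}$, which correspond to
horizontal translation of $P$, and the radii in \eqref{eq:dilation} give the
integral in step (3) the respective values
\[
 \frac{2\sum_r\nu_r^2\log r}{\sum_r\nu_r\log r}
 \qquad\text{and}\qquad
 \frac{2\sum_r\nu_r^2\log r}{\bigl(\sum_r\nu_r\sqrt{\log r}\bigr)^2}.
\]
The first is unbounded along $n=2^k$. The second never exceeds $2$.

\medskip
\noindent\textbf{Comparison with the proof of Andersson and Brevig.}
The three-step outline is that of \cite{AB}. So is the idea of applying the
pointwise estimate with the coefficients of a chain rule held fixed.
Lemmas~\ref{lem:sub}(b) and~\ref{lem:mean} below are versions of their
Lemmas~3 and~4.

Andersson and Brevig use horizontal translation, and they expand $P'$ over
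all prime powers by means of $\log n=\sum_{k\mid n}\Lambda(k)$. They convert
the resulting energy into a quadratic form with kernel $\log\gcd(m,n)$. To
bound this form, they represent GCD sums as Poisson integrals, apply
H\"older's inequality, and differentiate in an auxiliary parameter at an
endpoint. Finally they pass to powers of $P$ to remove the dependence on $p$.

Our contribution is the dilation \eqref{eq:dilation}, which makes every step
in the preceding paragraph unnecessary. The energy is now a weighted sum of
second derivatives of an integral mean, and it is controlled by the calculus
inequality \eqref{eq:calculus}. The price is an elementary comparison of two
Euler products, Lemma~\ref{lem:euler}, and a larger numerical constant.

\medskip
\noindent\textbf{Where $p\ge2$ is used.}
The Laplacian of $|P|^p$ contains the factor $|P|^{p-2}$. Steps (2) and (3)
both need the logarithm of this factor to be subharmonic, which requires
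$p-2\ge0$.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} proves two standard lemmas.
Section~\ref{sec:dilation} establishes the two properties of the dilation
that we need, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.
Section~\ref{sec:products} records a stronger inequality given by the same
argument.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

Fix $2\le p<\infty$ and a Dirichlet polynomial $P$. We regard $F=\Bohr P$ as
a polynomial on $\C^d$, with coordinates indexed by the first $d$ primes.
The letters $r,r'$ denote primes, all polynomials are analytic, and all
constants implied by $\lesssim$ are absolute. When $p=2$, the factor
$|\cdot|^{p-2}$ means $1$.

The function $w\mapsto|w|^p$ is $C^2$ on $\C$. For a holomorphic function
$g$ of one variable, differentiation gives
\begin{equation}\label{eq:laplace}
 \Delta|g|^p=p^2|g|^{p-2}|g'|^2,
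\end{equation}
the formula behind the Hardy--Stein identity \cite{Hardy,Stein}.

\subsection{Subharmonic functions on the polydisc}

Part (b) of the next lemma is the Cole--Gamelin estimate in the form of
\cite[Lemma~3]{AB}.

\begin{lemma}[Means and point values]\label{lem:sub}
Let $G,H$ be polynomials on $\C^d$, and put $W=|H|^{p-2}|G|^2$.
\begin{enumerate}
\item[(a)] The mean $\int_{\T^d}W((\rho_rz_r)_r)\dd m(z)$ is nondecreasing in
each $\rho_r>0$.
\item[(b)] For every $a\in\D^d$,
\[
 W(a)\le\prod_r\frac1{1-|a_r|^2}\int_{\T^d}W\dd m.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In each variable separately, $\log W$ is subharmonic or identically
$-\infty$, since $p\ge2$. Hence the continuous function $W$ is subharmonic in
each variable, and (a) follows.

The function $W(z)\prod_r|1-\overline{a_r}z_r|^2$ has the same form as $W$.
Bounding it by its Poisson integral in one variable after another, we get
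\[
 W(a)\prod_r(1-|a_r|^2)^2
 \le\int_{\T^d}W(z)\prod_r|1-\overline{a_r}z_r|^2
 \prod_r\frac{1-|a_r|^2}{|1-\overline{a_r}z_r|^2}\dd m(z),
\]
which is (b).
\end{proof}

Taking $G=H=F$ and $a_r=r^{-1/2-\eps-\ii t}$ in (b) gives
\begin{equation}\label{eq:point}
 \bigl|P(\tfrac12+\eps+\ii t)\bigr|^p
 \le\zeta(1+2\eps)\norm P_{\HDir^p}^p,\qquad \eps>0.
\end{equation}

\subsection{Sums over primes}

For $k\ge1$, the product of the primes in $[2^k,2^{k+1})$ divides
$\binom{2^{k+1}}{2^k}\le4^{2^k}$. This classical observation yields
Chebyshev's bound in the form
\begin{equation}\label{eq:cheb}
 \sum_{2^k\le r<2^{k+1}}\frac{\log r}{r}\le\log4,\qquad k\ge1.
\end{equation}
Estimates like the following appear in \cite{Olsen}, \cite{GHS} and
\cite[Lemma~4]{AB}.

\begin{lemma}[Mean square over primes]\label{lem:mean}
For every finitely supported family $(c_r)$ of complex numbers,
\[
 \int_\R\Bigl|\sum_r c_r\,r^{-1/2-\ii t}\log r\Bigr|^2\e^{-t^2}\dd t
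 \lesssim\sum_r|c_r|^2\log r.
\]
\end{lemma}

\begin{proof}
Expand the square and integrate. Since
$2|c_rc_{r'}|/\sqrt{rr'}\le|c_r|^2/r'+|c_{r'}|^2/r$, the left side is at most
\[
 \sqrt\pi\sum_r|c_r|^2\log r
 \sum_{r'}\frac{\log r'}{r'}\,\e^{-(\log r-\log r')^2/4}.
\]
Splitting the inner sum into the ranges in \eqref{eq:cheb} shows that it is
bounded uniformly in $r$.
\end{proof}

\section{The square-root dilation}\label{sec:dilation}

The dilation \eqref{eq:dilation} is strong enough to make the energy
integrable in $\eps$. It is also weak enough to cost only a constant factor
in the pointwise estimate. We prove these two facts in turn.

\subsection{The total energy}

\begin{proposition}[Energy estimate]\label{prop:energy}
We have
\[
 \int_0^\infty\En(\eps)\dd\eps\le8\norm P_{\HDir^p}^p.
\]
\end{proposition}

\begin{proof}
For $x\in\R^d$, write $\e^{-x}z=(\e^{-x_r}z_r)_r$ and consider the $C^2$
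function
\[
 M(x)=\int_{\T^d}|F(\e^{-x}z)|^p\dd m(z).
\]
Let $M_r$ and $M_{rr}$ be its first and second derivatives in $x_r$. Put
$z_r=\e^{-\ii\varphi}$ and apply \eqref{eq:laplace} in the variable
$x_r+\ii\varphi$. The second derivative in $\varphi$ integrates to zero over
a period, so
\begin{equation}\label{eq:Mrr}
 M_{rr}(x)=p^2\int_{\T^d}W_r(\e^{-x}z)\dd m(z),
 \qquad W_r=|F|^{p-2}|z_r\partial_rF|^2.
\end{equation}
By Lemma~\ref{lem:sub}(a), both $M$ and $M_{rr}$ are nonincreasing in every
coordinate. In particular $M_r\le0$. If $x\in[0,\infty)^d$ and $\mathbf e_r$
is the coordinate vector indexed by $r$, it follows that
\begin{equation}\label{eq:calculus}
 -M_r(x)\ge M_r(x+x_r\mathbf e_r)-M_r(x)
 =\int_0^{x_r}M_{rr}(x+\tau\mathbf e_r)\dd\tau\ge x_rM_{rr}(2x).
\end{equation}

Now let $x_r=x_r(\eps)=\frac12\sqrt{\eps\log r}$. Then
$x_r'x_r=\frac18\log r$ and $F_\eps(z)=F(\e^{-2x}z)$. Hence
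\eqref{eq:calculus} and \eqref{eq:Mrr} give
\[
 -\frac{\mathrm d}{\mathrm d\eps}M(x(\eps))
 =-\sum_rx_r'M_r(x)
 \ge\frac18\sum_rM_{rr}(2x)\log r=\frac18\En(\eps).
\]
Integrate over $\eps>0$, using $M\ge0$ and $M(0)=\norm P_{\HDir^p}^p$.
\end{proof}

\subsection{The cost of point evaluation}

To recover $P(\frac12+\eps+\ii t)$ from $F_\eps$, we must evaluate $F_\eps$ at
a point whose coordinates have squared moduli
\[
 b_r=r^{-1-2\eps}\,\e^{2\sqrt{\eps\log r}}.
\]

\begin{lemma}[Euler-product comparison]\label{lem:euler}
For every $\eps>0$, we have $b_r\le\sqrt\e/r<5/6$ and
\[
 \prod_r\frac1{1-b_r}\lesssim\zeta(1+2\eps),
\]
where the product runs over all primes.
\end{lemma}

\begin{proof}
With $y=\sqrt{\eps\log r}$, we have
$rb_r=\e^{2y-2y^2}\le\min\{\e^{1/2},\e^{1-y^2}\}$. This gives the first claim,
and also
\[
 \log\frac{1-r^{-1-2\eps}}{1-b_r}
 \le\frac{b_r(1-\e^{-2y})}{1-b_r}
 \le12\,yb_r
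 \lesssim\frac{y\,\e^{-y^2}}r=\frac{\log r}r\,h(\log r),
\]
where $h(\tau)=\sqrt{\eps/\tau}\,\e^{-\eps\tau}$. As $h$ is decreasing,
\eqref{eq:cheb} yields
\[
 \sum_r\frac{\log r}r\,h(\log r)
 \le\log4\sum_{k\ge1}h(k\log2)
 \le2\int_0^\infty h(\tau)\dd\tau=2\sqrt\pi.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Put $u(\eps,t)=|P(\frac12+\eps+\ii t)|^p$. We first bound $\Delta u$ on each
vertical line by the energy, and then apply Green's formula.

\subsection{The estimate on a vertical line}

\begin{proposition}[Line estimate]\label{prop:line}
For every $\eps>0$,
\[
 \int_\R\Delta u(\eps,t)\,\e^{-t^2}\dd t\lesssim\zeta(1+2\eps)\,\En(\eps).
\]
\end{proposition}

\begin{proof}
Fix $\eps$. For all $s\in\C$ we have $P(s)=F_\eps(a(s))$, where
$a_r(s)=r^{-s}\e^{\sqrt{\eps\log r}}$. At $s=\frac12+\eps+\ii t$ we have
$a_r(s)=\sqrt{b_r}\,r^{-\ii t}$, so the chain rule gives
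\[
 P'(s)=-G_t(a(s)),\qquad
 G_t(z)=\sum_r\sqrt{b_r}\,r^{-\ii t}(\log r)\,\partial_rF_\eps(z).
\]
For fixed $t$, apply Lemma~\ref{lem:sub}(b) with $H=F_\eps$ and $G=G_t$ at the
point $a(s)$. By \eqref{eq:laplace} and Lemma~\ref{lem:euler},
\[
 \Delta u(\eps,t)=p^2|P(s)|^{p-2}|P'(s)|^2
 \lesssim\zeta(1+2\eps)\,p^2\int_{\T^d}|F_\eps|^{p-2}|G_t|^2\dd m.
\]
For fixed $z$, apply Lemma~\ref{lem:mean} with
$c_r=\sqrt{rb_r}\,\partial_rF_\eps(z)$. Since $rb_r\le\sqrt\e$,
\[
 \int_\R|G_t(z)|^2\e^{-t^2}\dd t
 \lesssim\sum_r|\partial_rF_\eps(z)|^2\log r.
\]
The last two displays and Fubini's theorem prove the claim.
\end{proof}

\subsection{Return to the critical line}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v(\eps,t)=\eps\,\e^{-\eps^2-t^2}$. Then
\[
 v(0,t)=0,\qquad \partial_\eps v(0,t)=\e^{-t^2},\qquad
 \Delta v=(4\eps^2+4t^2-8)v\ge-8v\quad(\eps\ge0).
\]
The function $u$ is $C^2$, and it is bounded on $\eps\ge0$ together with its
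first and second derivatives. Green's formula therefore gives
\[
 \int_\R u(0,t)\,\e^{-t^2}\dd t
 =\int_0^\infty\!\!\int_\R(v\Delta u-u\Delta v)\dd t\dd\eps
 \le\int_0^\infty\!\!\int_\R v\,(\Delta u+8u)\dd t\dd\eps.
\]
By Proposition~\ref{prop:line}, the pointwise bound \eqref{eq:point}, and the
inequality $\eps\zeta(1+2\eps)\le\eps+\frac12$, we conclude that
\[
 \int_\R u(0,t)\,\e^{-t^2}\dd t
 \lesssim\int_0^\infty(\eps+\tfrac12)\,\e^{-\eps^2}
 \bigl(\En(\eps)+\norm P_{\HDir^p}^p\bigr)\dd\eps
 \lesssim\norm P_{\HDir^p}^p,
\]
where the last step uses Proposition~\ref{prop:energy}. Since
$\e^{-t^2}\ge\e^{-1}$ on $[0,1]$, this is the case $\theta=0$. For general
$\theta$, apply it to $P(s+\ii\theta)$. The Bohr lift of this polynomial is a
rotation of $F$ and so has the same norm.
\end{proof}

\section{An extension to products}\label{sec:products}

The argument depends on $|F|^p$ only through the form of its Laplacian, so it
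also applies to products of such powers.

\begin{proposition}[Products of powers]
Let $P_1,\dots,P_n$ be Dirichlet polynomials with Bohr lifts $F_1,\dots,F_n$,
and let $p_1,\dots,p_n\in[2,\infty)$. Then, with an absolute constant $C$,
\[
 \sup_{\theta\in\R}\int_\theta^{\theta+1}
 \prod_{j=1}^n\bigl|P_j(\tfrac12+\ii t)\bigr|^{p_j}\dd t
 \le C\int_{\T^\infty}\prod_{j=1}^n|F_j|^{p_j}\dd m.
\]
\end{proposition}

\begin{proof}
For holomorphic functions $g_j$ of one variable, \eqref{eq:laplace} becomes
\[
 \Delta\prod_j|g_j|^{p_j}
 =\prod_j|g_j|^{p_j-2}\cdot\Bigl|\sum_jp_jg_j'\prod_{k\ne j}g_k\Bigr|^2.
\]
Accordingly, replace $|F|^p$, $|F|^{p-2}$ and $p\,\partial_rF$ throughout by
\[
 \prod_j|F_j|^{p_j},\qquad
 \prod_j|F_j|^{p_j-2},\qquad
 \sum_jp_j(\partial_rF_j)\prod_{k\ne j}F_k,
\]
and do the same for the dilates. In each variable, the logarithm of the middle
expression is subharmonic or identically $-\infty$. Thus Lemma~\ref{lem:sub}
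holds with this expression in place of $|H|^{p-2}$, and the choice
$G=\prod_jF_j$ gives the analogue of \eqref{eq:point}. The third expression is
a polynomial and is linear in the derivatives $\partial_rF_j$, so the chain
rule applies as before. Sections~\ref{sec:dilation} and~\ref{sec:proof}
require no other change.
\end{proof}

\end{document}
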